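\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\hV}{\hat{\mathcal V}}
\newcommand{\hW}{\hat{\mathcal W}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\ds}{\mathfrak{ds}_{\mathrm{ell}}}
\newcommand{\Stab}{\mathsf{Stab}_{\mathrm{ell}}}
\newcommand{\Gell}{\mathsf G_{\mathrm{ell}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}


\begin{document}
\baselineskip 16pt

\title[The elliptic harmonic coproduct]{The elliptic harmonic coproduct and its stabilizer bitorsor}
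\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In genus zero, the double shuffle relations say that a comparison isomorphism intertwines a Betti and a de Rham
harmonic coproduct. In genus one, they have been formulated as identities between rational functions, which depend on a
choice of generators. We construct Betti and de Rham harmonic coproducts for the punctured elliptic curve. They are
invariant under the mapping class group and under $\mathrm{GL}_2$ respectively, and they restrict to the genus zero
coproducts. We prove that the isomorphisms intertwining them form a bitorsor with rational points. This bitorsor is
defined by the primitivity of a single element, and it is also described by double shuffle equations for a single
series. Its de Rham Lie algebra is the semidirect product of $\mathfrak{gl}_2$ with the elliptic double shuffle Lie
algebra, which is therefore a $\mathrm{GL}_2$-module and satisfies a hard Lefschetz theorem. The proofs rest on a
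criterion which reduces the compatibility of an automorphism with the coproduct to its values on two elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\footnotesize \tableofcontents}

\section{Introduction}

The double shuffle relations between multiple zeta values state that a generating series is group-like for two
coproducts, the second of which is the harmonic coproduct. By \cite{R}, their solutions form a torsor $\mathsf{DMR}$.
Following ideas of \cite{DT}, Enriquez and Furusho constructed a Betti counterpart of the harmonic coproduct and proved
that associators intertwine the two. They then identified $\mathsf{DMR}$, up to conditions in degrees $\leq2$, with the
bitorsor of all comparison isomorphisms having this property (\cite{EF0,EF1,EF2,EF3}, the last step being the equality
of the module and algebra stabilizers in \cite{EF4}). It has since been shown that the double shuffle relations imply
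the preservation of inertia at infinity (\cite{EF5}, see also \cite{KM}), and that the linearized double shuffle Lie
algebra is also essentially a stabilizer (\cite{BY}).

In genus one, the associator side of this picture is available (\cite{CEE,En1,En2}). The double shuffle side consists of
a Lie algebra $\ds$ (\cite{Br,S}) and of relations modulo $2\pi i$ between elliptic multiple zeta values (\cite{LMS}).
These are defined in terms of \'Ecalle's moulds \cite{Ec}. One chooses generators $a,b$ of the Lie algebra of the
punctured curve, encodes the image of $a$ under a derivation by polynomials, divides them by
$u_1\cdots u_r(u_1+\cdots+u_r)$, and imposes functional equations on the quotients. The definition is not symmetric in
$a$ and $b$, and the modular group is not visible in it. As far as we know, neither an elliptic harmonic coproduct nor
an elliptic Betti side has been constructed. The purpose of this paper is to construct them, and to prove in genus one
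the stabilizer theorems recalled above.

Let $\kk$ be a commutative $\mathbb Q$-algebra. Set
$$
\V:=\kk\langle a,b\rangle,\qquad t:=ab-ba,\qquad \W:=\kk\oplus\V t.
$$
The algebra $\W$ is freely generated by the elements $y_{ij}:=a^{i-1}b^{j-1}t$, $i,j\geq1$. We define the
\emph{elliptic harmonic coproduct} $\Delta:\W\to\W^{\otimes2}$ to be the algebra morphism such that
$$
\Delta(y_{ij})=y_{ij}\otimes1+1\otimes y_{ij}+\sum_{0<k<i,\ 0<l<j}y_{kl}\otimes y_{i-k,j-l}.
$$
It turns out to be independent of the choice of generators: if $\kk$ is a field, then every automorphism of the algebra
$\V$ preserves $\W$ and $\Delta$ (Corollary \ref{cor:inv}). Its Betti counterpart $\hat\Delta^\B$ is attached to the
free group on $A,B$ with boundary element $A^{-1}B^{-1}AB$, and is invariant under the mapping class group
(Proposition \ref{prop:betti}). The de Rham and Betti harmonic coproducts of genus zero are restrictions of these
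(Proposition \ref{prop:g0}), and the linearized one is the restriction of $\Delta$ to the algebra generated by the
$y_{i1}$.

Let $\mathcal G$ be the group of exponentials of Lie series in $a,b$. Call a linear form $\alpha a+\beta b$ unimodular
if $\alpha\kk+\beta\kk=\kk$. Our main result is the following.

\begin{thm}\label{thm:intro1} (see Theorems \ref{thm:equal}, \ref{thm:torsor} and \ref{thm:main})
Let $\mu\in\kk^\times$, $\Gamma\in1+t^2\kk[[t]]$, and let $\sA\in\mathcal G$ have unimodular linear part. Set $w_0:=1$ and
$$
w_n:=\Gamma^{-1}(\sA-1)^{n-1}\sA\,\Gamma\cdot(1-e^{\mu t})\quad\text{for }n\geq1.
$$
The following conditions are equivalent:

(a) $\hat\Delta(w_n)=\sum_{i=0}^nw_i\otimes w_{n-i}$ for any $n\geq1$;

(b) $w_1$ is primitive, and the equation $\sA^{-1}\sB^{-1}\sA\sB=e^{\mu t}$ has a solution $\sB\in\mathcal G$;

(c) this equation has a solution, and for any solution $\sB\in\mathcal G$, the isomorphism
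$A\mapsto\Gamma^{-1}\sA\Gamma$, $B\mapsto\Gamma^{-1}\sB\Gamma$ intertwines $\hat\Delta^\B$ and $\hat\Delta$.

The triples $(\mu,\sA,\sB)$ obtained in this way form a bitorsor, which has a point over $\mathbb Q$. Its de Rham group
is $\exp(\ds^\wedge)\rtimes\mathrm{GL}_2(\kk)$, and its Betti group contains the mapping class group.
\end{thm}

Condition (a), together with $\sA\in\mathcal G$, is a system of double shuffle equations for one series. It involves no
poles and no reduction modulo $\mu$. The equivalence of (b) and (c) plays the role of the main theorem of \cite{EF4}, and
the existence of $\sB$ under (a) plays the role of the inertia theorem of \cite{EF5}. The Lie algebra statement is:

\begin{thm}\label{thm:intro2} (see Theorem \ref{thm:lie} and Corollary \ref{cor:lef})
The Lie algebra $\ds$ consists of the derivations of positive degree of $\mathfrak{lie}(a,b)$ which annihilate $t$ and
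stabilize $\Delta$ up to the inner derivation by a polynomial in $t$. It is stable under $\mathrm{GL}_2$. For $m\geq0$, its
component of depth $r$ and mould degree $m$ is isomorphic to its component of depth $r+m$ and mould degree $-m$.
\end{thm}

We do not prove that these relations imply the elliptic associator relations. The arguments given here settle neither
this question nor its genus zero model, the equality of $\mathsf{DMR}$ with the torsor of associators.

The proof goes as follows. One embeds $\W$ in an algebra of rational functions, where $\Delta$ becomes the coproduct dual
to the shuffle of variables (Proposition \ref{prop:shuffle}). In this model, a derivation $D$ of $\V$ of positive depth
which preserves $\W$ acts by replacing each letter by its commutator with some element (Proposition \ref{prop:tang}).
These elements are recovered from $D(t)$ and $D(at)$. It follows that a derivation, or an automorphism, is compatible with
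$\Delta$ as soon as it takes two suitable primitive elements to primitive elements (Theorems \ref{thm:der} and
\ref{thm:aut}). This criterion is applied to Lie derivations in \S\ref{sect:lie}, to Dehn twists and to the nodal
degeneration in \S\ref{sect:betti}, and to comparison isomorphisms in \S\ref{sect:equal}.

Several ingredients are not new. The coproduct $\Delta$ is dual to a quasi-shuffle product in the sense of \cite{Ho}. The
generating series of the $y_{ij}$ is modelled on the transition matrix of the ADHM construction, which also appears as the
Baker function in \cite{W}. The identity \eqref{eq:PT} is classical, and the derivations of \S\ref{sect:tang} are variants
of \'Ecalle's operators $\mathrm{arit}$. The formulas for the nodal degeneration are those of \cite{CEE,En1,H}. The
infinitesimal form of Proposition \ref{prop:lift} was obtained in \cite{S} from \'Ecalle's theorem on the mould
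$\mathrm{pal}$, which we do not use.

\medskip
{\bf Notation.} The \emph{degree} of a word in $a,b$ is its length, and its \emph{depth} is its number of letters $b$. We
write $\V_r$, $\W_r$ for the components of depth $r$. Hats denote degree completions, and automorphisms of $\hV$ are
assumed to be continuous and to preserve the augmentation ideal. Unless otherwise stated, the words ``primitive'' and
``group-like'' refer to the harmonic coproducts. Over a $\mathbb Q$-algebra, the Poincar\'e--Birkhoff--Witt decomposition
of a free algebra gives a projection on its Lie elements. It preserves the multidegree and commutes with the adjoint
action of the generators (\cite{Re}). We call it the \emph{Lie projection}.

\section{The de Rham harmonic coproduct}

In \S\ref{sect:W}, we justify the definition of $\Delta$ and prove its invariance under the exchange of $a$ and $b$. In
\S\ref{sect:rat}, we embed $\V$ in an algebra of rational functions. In \S\ref{sect:multi}, we compute $\Delta$ in terms of
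this embedding (Proposition \ref{prop:shuffle}).

\subsection{The Hopf algebra $(\W,\Delta)$}\label{sect:W}

\begin{lem}\label{lem:basis}
(a) The products $m_0tm_1t\cdots tm_k$, where $k\geq0$ and each $m_l$ has the form $a^ib^j$ with $i,j\geq0$, form a basis
of $\V$.

(b) The algebra $\W$ is freely generated by $(y_{ij})_{i,j\geq1}$.
\end{lem}

\begin{proof}
Order the words of each length lexicographically, with $b>a$. The largest word occurring in $m_0t\cdots tm_k$ is
$m_0(ba)m_1\cdots(ba)m_k$, with coefficient $\pm1$. Any word has a unique expression of this form, obtained by marking
all the occurrences of $ba$. This proves (a). Multiplying this basis on the right by $t$ gives a subfamily of the same
basis. It spans $\V t$ and consists of the nonempty words in the $y_{ij}$. This proves (b).
\end{proof}

So $\Delta$ is well defined, and it preserves degree and depth. Let $\alpha,\beta$ be commuting variables. Since
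$(1-\alpha a)(1-\beta b)=(1-\beta b)(1-\alpha a)+\alpha\beta t$, one has
\begin{equation}\label{eq:Y}
Y(\alpha,\beta):=1+\sum_{i,j\geq1}\alpha^i\beta^jy_{ij}=(1-\alpha a)^{-1}(1-\beta b)^{-1}(1-\alpha a)(1-\beta b).
\end{equation}
The definition of $\Delta$ says that $Y(\alpha,\beta)$ is group-like. Hence $(\W,\Delta)$ is a connected graded
cocommutative Hopf algebra.

\begin{lem}\label{lem:swap}
(a) The elements $a^nt$ and $b^nt$ are primitive for any $n\geq0$.

(b) The automorphism $s$ of $\V$ exchanging $a$ and $b$ restricts to an automorphism of $(\W,\Delta)$.
\end{lem}

\begin{proof}
(a) holds because the sum defining $\Delta(y_{ij})$ is empty if $i=1$ or $j=1$. As $s(t)=-t$, the map $s$ preserves $\W$.
By \eqref{eq:Y}, $s(Y(\alpha,\beta))=Y(\beta,\alpha)^{-1}$, which is group-like. This implies (b).
\end{proof}

\subsection{An embedding of $\V$ in an algebra of rational functions}\label{sect:rat}

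Let $\mathcal O_n$ be the ring obtained from $\kk[v_1,\ldots,v_n]$ by inverting the differences $v_i-v_j$, $i\neq j$, which
are not zero divisors. Set $\tilde\V_r:=\mathcal O_{r+1}$. Then $\tilde\V:=\oplus_{r\geq0}\tilde\V_r$ is an associative
algebra for the product
$$
(g\cdot g')(v_1,\ldots,v_{r+r'+1}):=g(v_1,\ldots,v_{r+1})\,g'(v_{r+1},\ldots,v_{r+r'+1}),\qquad
g\in\tilde\V_r,\ g'\in\tilde\V_{r'}.
$$
Let $w\mapsto P_w$ be the linear isomorphism $\V_r\to\kk[v_1,\ldots,v_{r+1}]$ taking $a^{n_1}b\cdots ba^{n_{r+1}}$ to
$v_1^{n_1}\cdots v_{r+1}^{n_{r+1}}$, and set
$$
\langle w\rangle:=\frac{P_w}{(v_1-v_2)\cdots(v_r-v_{r+1})}\in\tilde\V_r.
$$

\begin{lem}\label{lem:emb}
(a) The map $w\mapsto\langle w\rangle$ is an injective algebra morphism $\V\to\tilde\V$. One has $\langle a\rangle=v_1$ and
$\langle t\rangle=1\in\tilde\V_1$.

(b) If $w\in\W_r$, then $\langle w\rangle$ does not depend on $v_{r+1}$. For $w'\in\W_{r'}$, one has
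$$\langle ww'\rangle=\langle w\rangle(v_1,\ldots,v_r)\langle w'\rangle(v_{r+1},\ldots,v_{r+r'}).$$

(c) Let $D$ and $\delta$ be derivations of $\V$ and $\tilde\V$, both raising the depth by $r\geq0$. If
$\langle Dw\rangle=\delta\langle w\rangle$ holds for $w=a$ and $w=t$, then it holds for any $w\in\V$.
\end{lem}

\begin{proof}
(a) follows from the definitions and from $P_t=v_1-v_2$, and (b) follows from (a). In (c), the equality $t=[a,b]$ implies
that $\langle Db\rangle-\delta\langle b\rangle\in\tilde\V_{r+1}$ commutes with $\langle a\rangle$. On $\tilde\V_{r+1}$, the
operator $\ad\langle a\rangle$ is the multiplication by $v_1-v_{r+2}$, so this difference is zero.
\end{proof}

\subsection{Relation of $\Delta$ with the shuffle of variables}\label{sect:multi}

Let $K:=\cup_n\mathcal O_n$ and let $\mathcal F$ be the free $K$-algebra on $z_1,z_2,\ldots$. Let $\Delta_z$ be its coproduct
such that $\Delta_z(z_i)=z_i\otimes1+1\otimes z_i$. For $I\subset\mathbb Z_{>0}$ of cardinality $r$ and $w\in\W_r$, set
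$$
w_I:=\sum_{(i_1,\ldots,i_r)}\langle w\rangle(v_{i_1},\ldots,v_{i_r})\,z_{i_1}\cdots z_{i_r}\in\mathcal F,
$$
where the sum is over all the orderings of $I$. Extend $w\mapsto w_I$ by zero on the other depth components of $\W$. For
disjoint $J,J'$, define a linear map $\W^{\otimes2}\to\mathcal F\otimes_K\mathcal F$ by
$(w\otimes w')_{J,J'}:=w_J\otimes w'_{J'}$.

\begin{lem}\label{lem:multi}
(a) One has $(ww')_I=\sum_{I=J\sqcup J'}w_Jw'_{J'}$ for $w,w'\in\W$.

(b) If $\omega\in\W^{\otimes2}$ and $\omega_{J,J'}=0$ for all disjoint $J,J'$, then $\omega=0$.
\end{lem}

\begin{proof}
(a) follows from Lemma \ref{lem:emb} (b). In (b), one may assume $\omega\in\W_r\otimes\W_{r'}$. Take $J=\{1,\ldots,r\}$ and
$J'=\{r+1,\ldots,r+r'\}$. The coefficient of $z_1\cdots z_r\otimes z_{r+1}\cdots z_{r+r'}$ in $\omega_{J,J'}$ is the image of
$\omega$ by the product $\W_r\otimes\W_{r'}\to\W$ followed by $\langle-\rangle$. The first map is injective by Lemma
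\ref{lem:basis} (b), and the second one by Lemma \ref{lem:emb} (a).
\end{proof}

\begin{prop}\label{prop:shuffle}
(a) For any $w\in\W$ and any finite $I$, one has
\begin{equation}\label{eq:shuffle}
\Delta_z(w_I)=\sum_{I=J\sqcup J'}(\Delta w)_{J,J'}.
\end{equation}

(b) For $r\geq1$, an element $w\in\W_r$ is primitive if and only if $w_{\{1,\ldots,r\}}$ is a Lie element of $\mathcal F$.
\end{prop}

\begin{proof}
(a) If \eqref{eq:shuffle} holds for $w$ and $w'$ and all $I$, then it holds for $ww'$: by Lemma \ref{lem:multi} (a), both
sides expand to the same sum over the decompositions of $I$ in four parts. It therefore suffices to treat the coefficients
of the series $Y_j:=\sum_{i\geq1}\alpha^iy_{ij}$. With $Y_0:=1$, one has $\Delta(Y_j)=\sum_lY_l\otimes Y_{j-l}$. Set
$$
\pi(\xi;v_1,\ldots,v_j):=\frac1{(\xi-v_1)(v_1-v_2)\cdots(v_{j-1}-v_j)},\qquad \pi(\xi;\emptyset):=1.
$$
Then $\langle Y_j\rangle$ is the expansion of $\pi(\alpha^{-1};v_1,\ldots,v_j)$ in powers of $\alpha$. The coefficient of a
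tensor product of two words in $\Delta_z(w_I)$ is the sum of the coefficients in $w_I$ of their shuffles. So one has to
prove, for disjoint sequences of variables $\mathbf v,\mathbf v'$, that
\begin{equation}\label{eq:PT}
\pi(\xi;\mathbf v)\pi(\xi;\mathbf v')=\sum_{\mathbf v''\text{ shuffle of }\mathbf v,\mathbf v'}\pi(\xi;\mathbf v'').
\end{equation}
This is clear if one sequence is empty. Otherwise write $\mathbf v=(v,\bar{\mathbf v})$ and $\mathbf v'=(v',\bar{\mathbf v}')$.
The partial fraction decomposition of $1/((\xi-v)(\xi-v'))$ turns the left-hand side into
$$
\frac{\pi(v;\bar{\mathbf v})\pi(v;\mathbf v')}{\xi-v}+\frac{\pi(v';\mathbf v)\pi(v';\bar{\mathbf v}')}{\xi-v'},
$$
and \eqref{eq:PT} follows by induction on the total length.

(b) The Lie elements of $\mathcal F$ are the primitive elements for $\Delta_z$, and the various $w_I$ differ by a renaming
of indices. So (b) follows from (a) and Lemma \ref{lem:multi} (b).
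\end{proof}

\section{Harmonic derivations and automorphisms}

A derivation $D$ of $\V$ such that $D(t)\in\V t$ preserves $\W$. We denote by $\mathfrak n$ the Lie algebra of these
derivations, and say that $D\in\mathfrak n$ is \emph{harmonic} if
$\Delta\circ D=(D\otimes\mathrm{id}+\mathrm{id}\otimes D)\circ\Delta$ on $\W$. In \S\ref{sect:tang}, we compute the action of
$\mathfrak n$ on the elements $w_I$. In \S\ref{sect:crit}, we derive a criterion for a derivation to be harmonic (Theorem
\ref{thm:der}). Its group version is proved in \S\ref{sect:aut} (Theorem \ref{thm:aut}).

\subsection{The action of $\mathfrak n$ on the elements $w_I$}\label{sect:tang}

The Lie algebra $\mathfrak n$ is the direct sum of its subspaces $\mathfrak n_r$, $r\geq-1$, of derivations raising the depth
by $r$. For $r\geq1$ and $X\in\V_r$, set
\begin{equation}\label{eq:f}
f_X:=\frac{\langle X\rangle}{v_{r+1}-v_1}=\frac{P_X}{(v_1-v_2)\cdots(v_r-v_{r+1})(v_{r+1}-v_1)}\in\mathcal O_{r+1}.
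\end{equation}
The last denominator is invariant under cyclic permutations of the variables. For $J$ of cardinality $r$ and $i\notin J$, set
$$
L_X(J,i):=\sum_{(j_1,\ldots,j_r)}f_X(v_{j_1},\ldots,v_{j_r},v_i)\,z_{j_1}\cdots z_{j_r},
$$
where the sum is over the orderings of $J$. If one of these is a Lie element, then so are all of them. In this case we say
that $L_X$ \emph{is Lie}.

\begin{prop}\label{prop:tang}
Let $r\geq1$, $D\in\mathfrak n_r$ and $X:=D(a)$. Let $\partial_{J,i}$ be the $K$-linear derivation of $\mathcal F$ such that
$z_i\mapsto[L_X(J,i),z_i]$ and $z_j\mapsto0$ for $j\neq i$. Then for any $w\in\W$ and any finite $I$,
\begin{equation}\label{eq:tang}
(Dw)_I=\sum_{J\subset I,\ |J|=r}\ \sum_{i\in I\smallsetminus J}\partial_{J,i}(w_{I\smallsetminus J}).
\end{equation}
\end{prop}

\begin{proof}
Set $f:=f_X$ and $f'(v_1,\ldots,v_{r+1}):=f(v_2,\ldots,v_{r+1},v_1)$. We first show that $\langle Dt\rangle=f-f'$. Write
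$Dt=ut$ with $u\in\V_r$. The equality $ut=[X,b]+[a,Db]$ reads
$$
(v_{r+1}-v_{r+2})P_u(v_1,\ldots,v_{r+1})=P_X(v_1,\ldots,v_{r+1})-P_X(v_2,\ldots,v_{r+2})+(v_1-v_{r+2})P_{Db}.
$$
Setting $v_{r+2}=v_1$ and dividing by the last denominator of \eqref{eq:f}, one gets $\langle Dt\rangle=f-f'$.

For $g\in\tilde\V_n$, let $g^{[i,j]}$ be the value of $g$ on the sequence obtained from $(v_1,\ldots,v_{n+r+1})$ by removing
the $r$ terms $v_i,\ldots,v_j$. Define $\delta g\in\tilde\V_{n+r}$ by
\begin{align*}
\delta g:={}&\sum_{i=1}^{n+1}f(v_i,\ldots,v_{i+r})g^{[i,i+r-1]}-\sum_{i=1}^{n}f'(v_i,\ldots,v_{i+r})g^{[i+1,i+r]}\\
&-f(v_{n+1},\ldots,v_{n+r+1})g^{[n+2,n+r+1]}.
\end{align*}
In $\delta(g)\cdot g'+g\cdot\delta(g')$, the last term of $\delta g$ cancels the term $i=1$ of the first sum of $\delta g'$.
The remaining terms are exactly those of $\delta(g\cdot g')$. So $\delta$ is a derivation of $\tilde\V$. One has
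$\delta\langle a\rangle=(v_{r+1}-v_1)f=\langle Da\rangle$ and $\delta\langle t\rangle=f-f'=\langle Dt\rangle$. By Lemma
\ref{lem:emb} (c), $\langle Dw\rangle=\delta\langle w\rangle$ for any $w\in\V$.

If $w\in\W_n$, then $g:=\langle w\rangle$ does not depend on its last variable. The last term of $\delta g$ then cancels the
term $i=n+1$ of the first sum, so that
$$
\langle Dw\rangle=\sum_{i=1}^n\Big(f(v_i,\ldots,v_{i+r})g^{[i,i+r-1]}-f(v_{i+1},\ldots,v_{i+r},v_i)g^{[i+1,i+r]}\Big).
$$
This is the coefficient of $z_1\cdots z_{n+r}$ in the right-hand side of \eqref{eq:tang} for $I=\{1,\ldots,n+r\}$. The other
coefficients are obtained by renaming the indices.
\end{proof}

\subsection{A criterion for derivations}\label{sect:crit}

\begin{prop}\label{prop:pos}
Let $r\geq1$ and $D\in\mathfrak n_r$. The following conditions are equivalent:

(a) $D$ is harmonic;

(b) $D(t)$ and $D(at)$ are primitive;

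(c) $L_{D(a)}$ is Lie.
\end{prop}

\begin{proof}
(a) implies (b), since $t$ and $at$ are primitive.

Assume (b). Set $I:=\{1,\ldots,r+1\}$ and $L_i:=L_{D(a)}(I\smallsetminus\{i\},i)$. As $t_{\{i\}}=z_i$ and
$(at)_{\{i\}}=v_iz_i$, equation \eqref{eq:tang} gives
$$
(Dt)_I=\sum_{i\in I}[L_i,z_i],\qquad (D(at))_I=\sum_{i\in I}v_i[L_i,z_i].
$$
Both are Lie elements by Proposition \ref{prop:shuffle} (b). Let $N_i$ be the difference between $L_i$ and its Lie projection.
Then $\sum_i[N_i,z_i]=0$ and $\sum_iv_i[N_i,z_i]=0$. Let $z_jmz_i$ be a word in which each letter indexed by $I$ occurs once.
Let $c$ be the coefficient of $z_jm$ in $N_i$, and let $c'$ be that of $mz_i$ in $N_j$. The coefficients of $z_jmz_i$ in the
two equations are $c-c'$ and $v_ic-v_jc'$. As $v_i-v_j$ is invertible, $c=0$. Therefore $N_i=0$ for any $i$, which is (c).

Assume (c). Then each $\partial_{J,i}$ takes the generators of $\mathcal F$ to Lie elements, so it is a coderivation for
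$\Delta_z$. For $w\in\W$ and any finite $I$, one has
\begin{align*}
\Delta_z((Dw)_I)&=\sum_{J,i}(\partial_{J,i}\otimes\mathrm{id}+\mathrm{id}\otimes\partial_{J,i})
\sum_{I\smallsetminus J=J'\sqcup J''}(\Delta w)_{J',J''}\\
&=\sum_{I=I'\sqcup I''}\big((D\otimes\mathrm{id}+\mathrm{id}\otimes D)\Delta w\big)_{I',I''},
\end{align*}
where the first equality uses \eqref{eq:tang} and \eqref{eq:shuffle}, and the second one uses \eqref{eq:tang} in each tensor
factor. The terms indexed by distinct pairs $(I',I'')$ have distinct multidegrees. Comparing with \eqref{eq:shuffle} for $Dw$
and applying Lemma \ref{lem:multi} (b), one obtains (a).
\end{proof}

\begin{lem}\label{lem:low}
All the elements of $\mathfrak n_0$ and of $\mathfrak n_{-1}$ are harmonic.
\end{lem}

\begin{proof}
Let $D\in\mathfrak n_0$. Then $D(a)=\varphi(a)$ and $D(t)=\psi(a)t$ for some polynomials $\varphi,\psi$. The operators
$\sum_{i=1}^{n+1}\varphi(v_i)\partial/\partial v_i+\sum_{i=1}^n\psi(v_i)$ on $\tilde\V_n$ define a derivation of $\tilde\V$,
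which extends $D$ by Lemma \ref{lem:emb} (c). Hence $(Dw)_I$ is obtained by applying
$\sum_{i\in I}(\varphi(v_i)\partial/\partial v_i+\psi(v_i))$ to the coefficients of $w_I$. Applying this operator to both
sides of \eqref{eq:shuffle} and using Lemma \ref{lem:multi} (b), one sees that $D$ is harmonic.

The space $\mathfrak n_{-1}$ is spanned by the derivations $D:a\mapsto0$, $b\mapsto a^r$, where $r\geq0$. The conjugate $sDs$
lies in $\mathfrak n_r$, annihilates $t$ and takes $at$ to $b^rt$. It is harmonic by the above if $r=0$, and by Proposition
\ref{prop:pos} and Lemma \ref{lem:swap} (a) if $r\geq1$. By Lemma \ref{lem:swap} (b), $D$ is harmonic.
\end{proof}

\begin{thm}\label{thm:der}
An element $D\in\mathfrak n$ is harmonic if and only if $D(t)$ and $D(at)$ are primitive.
\end{thm}

\begin{proof}
As $\Delta$ preserves the depth, each condition holds for $D$ if and only if it holds for all its components. The result
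then follows from Proposition \ref{prop:pos} and Lemma \ref{lem:low}.
\end{proof}

\begin{cor}\label{cor:inv}
(a) The action of $\mathrm{GL}_2(\kk)$ on $\V$ by linear substitutions preserves $(\W,\Delta)$.

(b) $\Delta$ is the unique algebra morphism $\W\to\W^{\otimes2}$ for which $\ell^nt$ is primitive for any
$\ell\in\kk a\oplus\kk b$ and $n\geq0$.

(c) If $\kk$ is a field, then any automorphism of the $\kk$-algebra $\V$ preserves $(\W,\Delta)$.
\end{cor}

\begin{proof}
(a) An element of $\mathfrak{gl}_2$ takes $t$ to a multiple of $t$, and $at$ to a combination of $at$ and $bt$, so it is
harmonic. In each degree, $\Delta$ is thus a $\mathfrak{gl}_2$-equivariant map between algebraic representations of the
connected group $\mathrm{GL}_2$ over $\mathbb Q$. It is therefore $\mathrm{GL}_2$-equivariant.

(b) The element $\ell^nt$ lies in the $\mathfrak{gl}_2$-module generated by $a^nt$, so it is primitive. Modulo products,
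$(\alpha a+\beta b)^nt$ is equal to $\sum_i\binom ni\alpha^i\beta^{n-i}y_{i+1,n-i+1}$, so these elements generate $\W$.

(c) By \cite{Cz,ML}, the automorphism group of $\V$ is generated by $\mathrm{GL}_2(\kk)$ and by the maps $a\mapsto a$,
$b\mapsto b+\varphi(a)$. The latter are exponentials of locally nilpotent elements of $\mathfrak n_{-1}$.
\end{proof}

\subsection{A criterion for automorphisms}\label{sect:aut}

Let $\theta$ be an automorphism of $\hV$ such that $\theta(t)=ut$ with $u\in\hV$. The constant term of $u$ is the determinant
of the linear part of $\theta$. So $u$ is invertible, and $\theta$ restricts to an automorphism of $\hW$. We say that $\theta$
is \emph{harmonic} if this restriction preserves $\hat\Delta$.

\begin{thm}\label{thm:aut}
Let $p,q\in\hW$ be primitive elements whose terms of lowest degree are $t$ and $at$ respectively (or $t$ and $bt$). Let
$\theta$ be an automorphism of $\hV$ with $\theta(t)\in\hV t$. If $\theta(p)$ and $\theta(q)$ are primitive, then $\theta$ is
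harmonic.
\end{thm}

\begin{proof}
Conjugation by $s$ reduces the case of $bt$ to that of $at$. The assumptions and the conclusion are unchanged if $\theta$ is
composed on the left with a harmonic automorphism. By Corollary \ref{cor:inv} (a), one may thus assume that
$\theta-\mathrm{id}$ raises the degree by at least $n$, for some $n\geq1$. The component $D$ of $\theta-\mathrm{id}$ which
raises the degree by exactly $n$ is a derivation of $\V$, and $D\in\mathfrak n$. The element $D(t)$ is the component of degree
$n+2$ of $\theta(p)-p$, and $D(at)$ is the component of degree $n+3$ of $\theta(q)-q$. Both are therefore primitive. By Theorem
\ref{thm:der}, $D$ is harmonic, hence so is $e^D$. Then $e^{-D}\theta$ satisfies the same assumptions, with $n+1$ in place of
$n$. By iteration, $\theta$ is a limit of harmonic automorphisms, so it is harmonic.
\end{proof}

\section{The stabilizer Lie algebra}\label{sect:lie}

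We recall the definition of $\ds$ in \S\ref{sect:ds}. In \S\ref{sect:stab}, we identify it with a stabilizer and derive its
$\mathrm{GL}_2$-symmetry. In \S\ref{sect:ext}, we give a condition on a Lie polynomial which ensures that it is the image of
$a$ by an element of $\ds$.

\subsection{The Lie algebra $\ds$}\label{sect:ds}

Let $\mathfrak{der}_+$ be the Lie algebra of derivations of $\mathfrak{lie}(a,b)$ which annihilate $t$ and raise the degree. It
is contained in $\mathfrak n$ and is graded by degree and by depth. If $D\in\mathfrak{der}_+$ and $D(a)=0$, then $D(b)$
commutes with $a$, so $D=0$. Hence $\mathfrak{der}_+$ is concentrated in depths $\geq1$.

For $D\in\mathfrak{der}_+$ of depth $r$, write $D(a)=\sum c_{n_1\ldots n_r}\ad_a^{n_1}(b)\cdots\ad_a^{n_r}(b)$. The
\emph{mould} of $D$ is
$$
M_D(u_1,\ldots,u_r):=\frac{\sum c_{n_1\ldots n_r}u_1^{n_1}\cdots u_r^{n_r}}{u_1\cdots u_r(u_1+\cdots+u_r)}.
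$$
A function of $r$ variables is called \emph{alternal} if for any $0<k<r$, its sum over the shuffles of the first $k$ and the
last $r-k$ variables is zero. As $D(a)$ is a Lie polynomial in the $\ad_a^n(b)$, the mould $M_D$ is alternal.

\begin{defn} (\cite{S}, see also \cite{Br})
$\ds$ is the span of the elements $D\in\mathfrak{der}_+$, homogeneous of some depth $r$, for which the function
$M_D(v_r,v_{r-1}-v_r,\ldots,v_1-v_2)$ of $(v_1,\ldots,v_r)$ is the sum of an alternal function and a constant.
\end{defn}

\subsection{Relation of $\ds$ with $\Delta$}\label{sect:stab}

\begin{thm}\label{thm:lie}
Let $D\in\mathfrak{der}_+$. The following conditions are equivalent:

(a) $D\in\ds$;

(b) $(D(a)+[\gamma,a])\,t$ is primitive for some $\gamma\in t^2\kk[t]$;

(c) $D+\ad\gamma$ is harmonic for some $\gamma\in t^2\kk[t]$.

The element $\gamma$ is then unique, and it is the same in (b) and (c).
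\end{thm}

\begin{proof}
The derivation $D+\ad\gamma$ annihilates $t$, so for any given $\gamma$, (b) and (c) are equivalent by Theorem \ref{thm:der}.
To compare (a) and (c), one may assume that $D$ has depth $r$ and that $\gamma=ct^r$. For $r=1$, both conditions hold with
$c=0$, by Proposition \ref{prop:pos}. Let $r\geq2$. Since $P_{\ad_a^n(b)}=(v_1-v_2)^n$ and
$\langle[t^r,a]\rangle=v_{r+1}-v_1$, one has
$$
f_{D(a)+[\gamma,a]}=c-M_D(v_1-v_2,\ldots,v_r-v_{r+1}).
$$
By Proposition \ref{prop:pos}, $D+\ad\gamma$ is harmonic if and only if this function is alternal in $v_1,\ldots,v_r$. It is
invariant under simultaneous translation of the variables, so one may set $v_{r+1}=0$. Reversing the arguments of $M_D$
multiplies it by $(-1)^{r-1}$, because its numerator comes from a Lie polynomial of degree $r$. The function is then
$c+(-1)^rM_D(v_r,v_{r-1}-v_r,\ldots,v_1-v_2)$, which proves the equivalence. A nonzero constant is not alternal when $r\geq2$,
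which gives the uniqueness.
\end{proof}

Since $[D+\ad\gamma,D'+\ad\gamma']=[D,D']$, one recovers the known fact that $\ds$ is a Lie algebra. Let $\ds^{r,m}$ be its
subspace of elements of depth $r$ whose mould is homogeneous of degree $m\in\mathbb Z$. Let $\varepsilon$ be the derivation
$a\mapsto b$, $b\mapsto0$.

\begin{cor}\label{cor:lef}
(a) $\ds$ is stable under the action of $\mathrm{GL}_2(\kk)$ by conjugation. In particular, it does not depend on the choice
of the basis $(a,b)$.

(b) For $r\geq1$ and $m\geq0$, the map $\ad(\varepsilon)^m:\ds^{r,m}\to\ds^{r+m,-m}$ is an isomorphism.
\end{cor}

\begin{proof}
(a) follows from Theorem \ref{thm:lie} (c) and Corollary \ref{cor:inv} (a), as $\mathrm{GL}_2(\kk)$ preserves $t^2\kk[t]$. In
(b), one may assume $\kk=\mathbb Q$. An element of $\ds^{r,m}$ raises the degree in $a$ by $r+m$ and the degree in $b$ by $r$.
The source and the target are therefore the spaces of weights $m$ and $-m$ in the component of degree $2r+m$ of $\ds$. By (a),
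this component is a finite-dimensional $\mathfrak{sl}_2$-module, and $\varepsilon$ is the lowering operator.
\end{proof}

\subsection{An extension result}\label{sect:ext}

\begin{prop}\label{prop:ext}
Let $X\in\mathfrak{lie}(a,b)$ have no linear term, let $\gamma\in t^2\kk[t]$, and set $Z:=X+[\gamma,a]$. Assume that
$\sum_{i+j=n-1}a^iZa^jt$ is primitive for any $n\geq1$. Then there is $D\in\ds$ such that $D(a)=X$ and $D+\ad\gamma$ is
harmonic.
\end{prop}

\begin{proof}
One may assume that $X$ and $\gamma$ have depth $r\geq1$. Set $I:=\{1,\ldots,r+1\}$ and $L_i:=L_Z(I\smallsetminus\{i\},i)$.
Define $R_i$ by the same formula as $L_i$, with $v_i$ as the first argument of $f_Z$ instead of the last one. One has
$\langle\sum_{i+j=n-1}a^iZa^jt\rangle=(v_{r+1}^n-v_1^n)f_Z$. By Proposition \ref{prop:shuffle} (b),
$$
\sum_{i\in I}v_i^n(L_iz_i-z_iR_i)
$$
is a Lie element for any $n\geq1$, and it is zero for $n=0$. The Vandermonde determinant of $v_1,\ldots,v_{r+1}$ is invertible
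in $K$, so each $L_iz_i-z_iR_i$ is a Lie element. The part of its image by $\Delta_z$ whose first tensor factor is the letter
$z_i$ is $z_i\otimes(L_i-R_i)$. Therefore $L_i=R_i$, which means that $f_Z$ is invariant under cyclic permutations.

As $f_Z-f_X$ is constant, \eqref{eq:f} shows that $P_X$ is also invariant under cyclic permutations. Hence
$P_{[X,b]}=P_X(v_1,\ldots,v_{r+1})-P_X(v_2,\ldots,v_{r+2})$ is divisible by $v_1-v_{r+2}$. This means that $[X,b]+[a,X']=0$ for
some $X'\in\V$, which may be replaced by its Lie projection. The derivation $D:a\mapsto X$, $b\mapsto X'$ then lies in
$\mathfrak{der}_+$. The assumption for $n=1$ is condition (b) of Theorem \ref{thm:lie}, which implies the result.
\end{proof}

\section{The Betti harmonic coproduct and the relation with genus zero}\label{sect:betti}

In \S\ref{sect:B}, we define the Betti coproduct and prove its invariance under the mapping class group. In \S\ref{sect:g0},
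we show that the harmonic coproducts of \cite{R,EF1} are restrictions of the elliptic ones.

\subsection{The coproduct $\hat\Delta^\B$}\label{sect:B}

Let $F_2$ be the free group on $A,B$, viewed as the fundamental group of a torus with one boundary component, and let
$T:=A^{-1}B^{-1}AB$. Let $\hV^\B$ be the completion of $\kk F_2$ at its augmentation ideal, and set
$$
\hW^\B:=\kk\oplus\hV^\B(T-1).
$$
The Magnus isomorphism $\mathrm{mag}:\hV^\B\to\hV$ is given by $A\mapsto1+a$, $B\mapsto1+b$. It takes $BA(T-1)=AB-BA$ to $t$, so
it restricts to an isomorphism $\hW^\B\to\hW$.

\begin{defn}
$\hat\Delta^\B$ is the coproduct of $\hW^\B$ which corresponds to $\hat\Delta$ under $\mathrm{mag}$.
\end{defn}

Note that $\mathrm{mag}$ does not take $F_2$ to $\mathcal G$, so it is not one of the comparison isomorphisms of Theorem
\ref{thm:intro1}. Let $\mathrm{MCG}$ be the group of automorphisms of $F_2$ generated by $\sigma:(A,B)\mapsto(B,A)$ and
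$\tau:(A,B)\mapsto(A,AB)$. It is classically the group of all automorphisms taking $T$ to $T^{\pm1}$, that is, the extended
mapping class group of the surface.

\begin{prop}\label{prop:betti}
(a) The element $T$ and the series $1+\sum_{n\geq1}\alpha^n(A-1)^{n-1}A(1-T)$ are group-like for $\hat\Delta^\B$. In
particular, $\log T$ and $A(1-T)$ are primitive.

(b) The action of $\mathrm{MCG}$ on $\hV^\B$ preserves $(\hW^\B,\hat\Delta^\B)$.
\end{prop}

\begin{proof}
Identify $\hV^\B$ with $\hV$ using $\mathrm{mag}$.

(a) As $y_{ij}$ has degree $i+j$, the variables of the group-like series $Y(\alpha,\beta)$ may be specialized in $\hW$. By
\eqref{eq:Y}, one has $Y(-1,-1)=T$ and
\begin{equation}\label{eq:Ym}
Y(\alpha,-1)=1-\alpha(1-\alpha a)^{-1}(1+b)^{-1}t.
\end{equation}
The statement then follows from $(1+b)^{-1}t=A(T-1)$.

(b) The automorphism $\sigma$ is $s$, which is harmonic by Lemma \ref{lem:swap} (b). One has $\tau(t)=(1+a)t$ and
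$\tau(at)=a(1+a)t$. These elements are primitive by Lemma \ref{lem:swap} (a), so $\tau$ is harmonic by Theorem \ref{thm:aut}.
\end{proof}

\subsection{Restriction to genus zero}\label{sect:g0}

We mark the genus zero objects of \cite{EF1} by the index $\mathbb P$. One has
$\hV^\DR_{\mathbb P}=\kk\langle\langle e_0,e_1\rangle\rangle$ and $\hW^\DR_{\mathbb P}=\kk\oplus\hV^\DR_{\mathbb P}e_1$. The
algebra $\hV^\B_{\mathbb P}$ is the completed group algebra of the free group on $X_0,X_1$, and
$\hW^\B_{\mathbb P}=\kk\oplus\hV^\B_{\mathbb P}(X_1-1)$. These two subalgebras are topologically generated by the coefficients
of the series
\begin{equation}\label{eq:g0}
1-\sum_{n\geq1}\alpha^ne_0^{n-1}e_1\qquad\text{and}\qquad1+\sum_{n\geq1}\alpha^n(X_0-1)^{n-1}X_0(1-X_1).
\end{equation}
Their harmonic coproducts $\hat\Delta^\DR_{\mathbb P}$ and $\hat\Delta^\B_{\mathbb P}$ are those for which these series are
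group-like. Set
\begin{equation}\label{eq:x}
x:=\frac{\ad_b}{1-e^{-\ad_b}}(a),\qquad\text{so that}\qquad e^{-b}xe^b=x+t.
\end{equation}
Define continuous algebra morphisms $h^\DR:\hV^\DR_{\mathbb P}\to\hV$ by $(e_0,e_1)\mapsto(x,t)$ and
$h^\B:\hV^\B_{\mathbb P}\to\hV^\B$ by $(X_0,X_1)\mapsto(A,T)$.

\begin{prop}\label{prop:g0}
(a) The maps $h^\DR$ and $h^\B$ restrict to morphisms $\hW^\DR_{\mathbb P}\to\hW$ and $\hW^\B_{\mathbb P}\to\hW^\B$, which are
compatible with the harmonic coproducts.

(b) The map $h^\DR$ and its tensor square are injective.
\end{prop}

\begin{proof}
(a) It suffices to show that the images of the series \eqref{eq:g0} are group-like. For $h^\B$, this is Proposition
\ref{prop:betti} (a). For $h^\DR$, let $\Xi$ be the automorphism of $\hV$ given by $a\mapsto x$, $b\mapsto e^b-1$. By
\eqref{eq:x}, one has $\Xi(t)=xe^b-e^bx=e^bt$ and $\Xi(bt)=(e^b-1)e^bt$. These elements are primitive by Lemma \ref{lem:swap}
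(a), so $\Xi$ is harmonic by Theorem \ref{thm:aut}. It takes the group-like series \eqref{eq:Ym} to
$1-\alpha(1-\alpha x)^{-1}t$, which is the image by $h^\DR$ of the first series of \eqref{eq:g0}.

(b) If $e_0,e_1$ are given the degrees $1,2$, then the associated graded map of $h^\DR$ is $(e_0,e_1)\mapsto(a,t)$. It takes
distinct words to distinct elements of the basis of Lemma \ref{lem:basis} (a).
\end{proof}

\section{Proof of equality results}\label{sect:equal}

In \S\ref{sect:eq1}, we define the stabilizer sets and show that a single primitivity condition defines the one made of
comparison isomorphisms (Theorem \ref{thm:equal}). In \S\ref{sect:eq2}, we construct points of this set and obtain its bitorsor
structure (Theorem \ref{thm:torsor}). In \S\ref{sect:eq3}, we describe it in terms of one series (Theorem \ref{thm:main}).

\subsection{The stabilizer is defined by one primitivity condition}\label{sect:eq1}

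Set $\hV^\DR:=\hV$, $\hW^\DR:=\hW$, $t^\DR:=t$ and $t^\B:=\log T$. Each algebra $\hV^\omega$, $\omega\in\{\B,\DR\}$, has its usual
Hopf structure, as a completed group algebra or enveloping algebra. Let $\Gell^{\omega,\omega'}(\kk)$ be the set of isomorphisms
$\phi:\hV^{\omega'}\to\hV^\omega$ for these structures such that $\phi(t^{\omega'})\in\kk^\times t^\omega$. These sets form a
groupoid with two objects.

The map $\phi\mapsto(\phi(A),\phi(B))$ identifies $\Gell^{\DR,\B}(\kk)$ with the set of triples
$(\mu,\sA,\sB)\in\kk^\times\times\mathcal G^2$ such that
\begin{equation}\label{eq:comm}
\sA^{-1}\sB^{-1}\sA\sB=e^{\mu t}.
\end{equation}
Indeed, the degree $2$ part of \eqref{eq:comm} says that the linear parts of $\sA$ and $\sB$ have determinant $\mu$, so such a
triple defines an isomorphism.

\begin{defn}
$\Stab^{\omega,\omega'}(\kk)$ is the set of all $\phi\in\Gell^{\omega,\omega'}(\kk)$ for which there exists
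$\Gamma\in1+(t^\omega)^2\kk[[t^\omega]]$ such that $\Ad(\Gamma^{-1})\circ\phi:\hW^{\omega'}\to\hW^\omega$ intertwines the
harmonic coproducts. We call $\Gamma$ a \emph{correction factor} of $\phi$.
\end{defn}

If $\phi,\phi'$ are composable and have correction factors $\Gamma,\Gamma'$, then $\phi\phi'$ has the correction factor
$\Gamma\phi(\Gamma')$, and $\phi^{-1}$ has the correction factor $\phi^{-1}(\Gamma^{-1})$. So these sets form a subgroupoid.

\begin{thm}\label{thm:equal}
Let $\phi=(\mu,\sA,\sB)\in\Gell^{\DR,\B}(\kk)$ and $\Gamma\in1+t^2\kk[[t]]$. Then $\phi$ lies in $\Stab^{\DR,\B}(\kk)$, with
correction factor $\Gamma$, if and only if $\Gamma^{-1}\sA\Gamma\cdot(1-e^{\mu t})$ is primitive.
\end{thm}

\begin{proof}
This element is the image of $A(1-T)$ by $\Ad(\Gamma^{-1})\circ\phi$, so the condition is necessary by Proposition
\ref{prop:betti} (a). Conversely, assume that it is primitive. Set
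$$
\theta:=\Ad(\Gamma^{-1})\circ\phi\circ\mathrm{mag}^{-1},\qquad p:=\mathrm{mag}(\log T),\qquad
q:=\mathrm{mag}\big(A(T-1)-\log T\big).
$$
Since $t=\mathrm{mag}(BA(T-1))$ and $\phi(T)=e^{\mu t}$, one has $\theta(t)\in\hV t$. The elements $p,q$ are primitive by
Proposition \ref{prop:betti} (a). Their terms of lowest degree are $t$ and $at$, because $\mathrm{mag}(T-1)$ starts with $t$ and
$\mathrm{mag}(T-1-\log T)$ starts in degree $4$. Finally, $\theta(p)=\mu t$ is primitive, and $\theta(q)$ is primitive by
assumption. By Theorem \ref{thm:aut}, $\theta$ is harmonic, which is the required property.
\end{proof}

\subsection{The bitorsor structure}\label{sect:eq2}

\subsubsection{Review of known results}

Let $\mu\in\kk^\times$ and let $\Phi$ be the exponential of a Lie series in $e_0,e_1$. The comparison isomorphism
$\mathrm{comp}_{\mu,\Phi}:\hV^\B_{\mathbb P}\to\hV^\DR_{\mathbb P}$ is given by $X_0\mapsto\Phi e^{\mu e_0}\Phi^{-1}$ and
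$X_1\mapsto e^{\mu e_1}$. We use three facts about associators.

(i) There exists an associator $(\mu,\Phi)$ over $\mathbb Q$ with $\mu=1$ (\cite{Dr}).

(ii) If $(\mu,\Phi)$ is an associator, then its two hexagon relations imply
\begin{equation}\label{eq:inertia}
\Phi e^{\mu e_0}\Phi^{-1}e^{\mu e_1}=\Psi e^{\mu(e_0+e_1)}\Psi^{-1},
\end{equation}
where $\Psi=e^{-\mu e_1/2}\Phi(-e_0-e_1,e_1)$ is the exponential of a Lie series.

(iii) If $(\mu,\Phi)$ is an associator, then there is a series $\Gamma(u)\in1+u^2\kk[[u]]$ such that
$\Ad(\Gamma(e_1)^{-1})\circ\mathrm{comp}_{\mu,\Phi}$ intertwines $\hat\Delta^\B_{\mathbb P}$ and $\hat\Delta^\DR_{\mathbb P}$
(\cite{EF1,EF2}, where this series is $\Gamma_\Phi(-u)$).

\subsubsection{Construction of points}

\begin{prop}\label{prop:lift}
Let $\mu\in\kk^\times$, and let $\Phi,\Psi$ be exponentials of Lie series which satisfy \eqref{eq:inertia}. Set
$$
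\sA:=h^\DR(\Phi)\,e^{\mu x}\,h^\DR(\Phi)^{-1},\qquad\sB:=h^\DR(\Phi)\,e^b\,h^\DR(\Psi)^{-1}.
$$

(a) The triple $\phi:=(\mu,\sA,\sB)$ lies in $\Gell^{\DR,\B}(\kk)$, and $\phi\circ h^\B=h^\DR\circ\mathrm{comp}_{\mu,\Phi}$.

(b) Let $\Gamma(u)\in1+u^2\kk[[u]]$. Then $\phi$ lies in $\Stab^{\DR,\B}(\kk)$, with correction factor $\Gamma(t)$, if and only
if $\Ad(\Gamma(e_1)^{-1})\circ\mathrm{comp}_{\mu,\Phi}$ intertwines $\hat\Delta^\B_{\mathbb P}$ and $\hat\Delta^\DR_{\mathbb P}$.
\end{prop}

\begin{proof}
(a) One has $\sB^{-1}\sA\sB=h^\DR(\Psi e^{\mu(e_0+e_1)}\Psi^{-1})=\sA e^{\mu t}$, where the first equality follows from
\eqref{eq:x} and the second one from \eqref{eq:inertia}. This is \eqref{eq:comm}. The two composed maps then agree on $X_0$ and
on $X_1$.

(b) By (a), one has
$$
\big(\Ad(\Gamma(t)^{-1})\circ\phi\big)\circ h^\B=h^\DR\circ\big(\Ad(\Gamma(e_1)^{-1})\circ\mathrm{comp}_{\mu,\Phi}\big).
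$$
If $\Gamma(t)$ is a correction factor of $\phi$, then both sides are compatible with the harmonic coproducts by Proposition
\ref{prop:g0} (a), and $h^\DR$ may be cancelled by Proposition \ref{prop:g0} (b). Conversely, if the genus zero map intertwines
the coproducts, then the right-hand side takes the primitive element $X_0(1-X_1)$ to a primitive element. This image is
$\Gamma(t)^{-1}\sA\Gamma(t)(1-e^{\mu t})$, so Theorem \ref{thm:equal} applies.
\end{proof}

\begin{thm}\label{thm:torsor}
(a) The set $\Stab^{\DR,\B}(\mathbb Q)$ is nonempty. For any $\kk$, the set $\Stab^{\DR,\B}(\kk)$ is a bitorsor under
$\Stab^{\DR,\DR}(\kk)$ and $\Stab^{\B,\B}(\kk)$.

(b) One has $\Stab^{\DR,\DR}(\kk)=\exp(\ds^\wedge)\rtimes\mathrm{GL}_2(\kk)$, where $\ds^\wedge$ is the degree completion of
$\ds$.

(c) One has $\mathrm{MCG}\subset\Stab^{\B,\B}(\mathbb Q)$.
\end{thm}

\begin{proof}
(a) A rational point is given by (i)--(iii) and Proposition \ref{prop:lift}. It defines a point over any $\kk$. In a groupoid, a
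nonempty set of morphisms between two objects is a bitorsor under their automorphism groups.

(b) The group $\Gell^{\DR,\DR}(\kk)$ is $\exp(\mathfrak{der}_+^\wedge)\rtimes\mathrm{GL}_2(\kk)$, and the stabilizer contains the
second factor by Corollary \ref{cor:inv} (a). Let $D\in\mathfrak{der}_+^\wedge$ and $\Gamma\in1+t^2\kk[[t]]$. As $D(t)=0$, one has
$\Ad(\Gamma^{-1})\circ e^D=\exp(D-\ad\log\Gamma)$. This automorphism is harmonic if and only if each homogeneous component of
its logarithm is. One concludes by Theorem \ref{thm:lie}.

(c) follows from Proposition \ref{prop:betti} (b).
\end{proof}

\subsection{The double shuffle equations for a single series}\label{sect:eq3}

\begin{thm}\label{thm:main}
Conditions (a), (b) and (c) of Theorem \ref{thm:intro1} are equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{thm:equal}, (b) implies (c). The isomorphism in (c) takes the series of Proposition \ref{prop:betti} (a) to
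$\sum_{n\geq0}\alpha^nw_n$, so (c) implies (a). Assume (a). Then $w_1$ is primitive, and it remains to solve \eqref{eq:comm}.

The group $\mathrm{GL}_2(\kk)$ acts on the data $(\mu,\Gamma,\sA)$, multiplying $\mu$ by the determinant. It preserves the three
conditions by Corollary \ref{cor:inv} (a), and it acts transitively on unimodular linear forms. So one may assume that the
linear part of $\sA$ is $a$. Write $O(n)$ for any series whose terms have degree $\geq n$. We construct inductively elements
$\phi_n=(\mu,\sA_n,\sB_n)$ of $\Stab^{\DR,\B}(\kk)$, with correction factors $\Gamma_n$, such that
\begin{equation}\label{eq:ind}
\sA=\sA_n+O(n+1),\qquad\Gamma=\Gamma_n+O(n).
\end{equation}
By Theorem \ref{thm:torsor} (a) and (b), there is an element $\phi_1$ for which $\sA_1,\sB_1$ have the linear parts $a,\mu b$. It
satisfies \eqref{eq:ind} for $n=1$.

Assume that $\phi_n$ is constructed. Write $\sA=\sA_n+X+O(n+2)$ and $\Gamma_n\Gamma^{-1}=1+\gamma+O(n+1)$, where $X$ is
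homogeneous of degree $n+1$ and $\gamma\in t^2\kk[t]$ is homogeneous of degree $n$. The element $X$ is also the component of
degree $n+1$ of $\log\sA-\log\sA_n$, so it is a Lie polynomial. Setting $Z:=X+[\gamma,a]$, one has
$$
\Gamma^{-1}\sA\Gamma=\Gamma_n^{-1}\sA_n\Gamma_n+Z+O(n+2).
$$
Let $w'_k$ be defined as $w_k$, with $(\Gamma_n,\sA_n)$ in place of $(\Gamma,\sA)$. These elements satisfy the equations of (a),
by Proposition \ref{prop:betti} (a). For $k\geq1$, both $w_k$ and $w'_k$ are $O(k+1)$, and
$$
w_k-w'_k=-\mu\sum_{i+j=k-2}a^iZa^jt+O(n+k+2),
$$
where the sum is homogeneous of degree $n+k+1$ (and empty if $k=1$). It follows that
$w_i\otimes w_{k-i}-w'_i\otimes w'_{k-i}$ is $O(n+k+2)$ for $0<i<k$. Subtracting the equations for $w_k$ and $w'_k$ and taking the
component of degree $n+k+1$, one finds that $\sum_{i+j=k-2}a^iZa^jt$ is primitive for any $k\geq2$.

By Proposition \ref{prop:ext}, there is $D\in\ds$ such that $D(a)=X$ and $D+\ad\gamma$ is harmonic. As $D$ is determined by
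$D(a)$, it is homogeneous of degree $n$. Set $\phi_{n+1}:=e^D\circ\phi_n$ and $\Gamma_{n+1}:=\Gamma_ne^{-\gamma}$. Then
$$
\Ad(\Gamma_{n+1}^{-1})\circ\phi_{n+1}=e^{D+\ad\gamma}\circ\Ad(\Gamma_n^{-1})\circ\phi_n,
$$
so $\Gamma_{n+1}$ is a correction factor of $\phi_{n+1}$, and \eqref{eq:ind} holds for $n+1$.

Since $\sB_{n+1}=\sB_n+O(n+1)$, the sequence $(\sB_n)_{n\geq1}$ has a limit $\sB\in\mathcal G$. Each pair $(\sA_n,\sB_n)$
satisfies \eqref{eq:comm}, hence so does $(\sA,\sB)$. This proves (b).
\end{proof}

\begin{cor}
Assume that $(\mu,\Gamma,\sA)$ satisfies condition (a) of Theorem \ref{thm:intro1}, and let $\phi=(\mu,\sA,\sB)$ be a solution of
\eqref{eq:comm}. Then $(\mu,\Gamma,\phi(g(A)))$ satisfies the same condition for any $g\in\mathrm{MCG}$ which fixes $T$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:betti} (b), $\Gamma$ is a correction factor of $\phi\circ g$. The statement
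then follows from Proposition \ref{prop:betti} (a).
\end{proof}

Thus the double shuffle equations for one nonseparating simple closed curve imply them for all the others.

\end{document}
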